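# A short direct proof that non-abelian Hopf cohomology classifies twisted forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuss and Wambst proved that the first non-abelian Hopf cohomology set classifies the twisted forms of a module over a faithfully flat Hopf–Galois extension. We give a short proof from the definitions, quoting no descent theorem and no structure theorem for Hopf modules. Every 1-cochain determines a submodule of the coefficient module, and one identity shows that the cochain is a cocycle exactly when this submodule generates.

## 1. Introduction

Let $k$ be a commutative ring and write $\otimes=\otimes_k$. Let $(H,\Delta,\varepsilon,\sigma)$ be a Hopf $k$-algebra. Let $S$ be a right $H$-comodule algebra with coaction $\rho(s)=s_0\otimes s_1$ (summation understood), and put
$$R=\{s\in S:\rho(s)=s\otimes1\}.$$
Modules are right modules unless stated otherwise.

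As in [NW1], we call $S/R$ an *$H$-Hopf–Galois extension* if it is faithfully flat and the map
$$\Gamma:S\otimes_RS\to S\otimes H,\qquad s\otimes t\mapsto st_0\otimes t_1,$$
is bijective. Faithful flatness refers to $S$ as a left $R$-module, that is, to the functor $-\otimes_RS$.

A *twisted form* of an $R$-module $P$ is an $R$-module $N$ together with an $S$-isomorphism $N\otimes_RS\to P\otimes_RS$. Two twisted forms are equivalent if their underlying $R$-modules are isomorphic. The classes form a set $\operatorname{Twist}(S/R,P)$, pointed by the class of $P$. The definition of $\mathrm H^1(H,M)$ is recalled in §2.

**Theorem** (Nuss–Wambst [NW1, Theorem 1.2]). *Let $S/R$ be an $H$-Hopf–Galois extension and $P$ any $R$-module. Give $M=P\otimes_RS$ the coaction $\mathrm{id}\otimes\rho$. Then there is an isomorphism of pointed sets*
$$\mathrm H^1(H,M)\cong\operatorname{Twist}(S/R,P).$$

We do not assume that $H$ is finite or flat over $k$, or that $\sigma$ is bijective.

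### Previous proofs

The proof in [NW1] passes through a second cohomology set $\mathrm D^1(H,M)$, which classifies the Hopf module structures on $M$. It has two halves.

* The isomorphism $\mathrm H^1\cong\mathrm D^1$ [NW1, Theorem 3.1] is proved by computations with the antipode in a precosimplicial monoid.
* The isomorphism $\mathrm D^1\cong\operatorname{Twist}$ [NW1, Theorem 2.6] is deduced from the descent theorems of Cipolla, Doi–Takeuchi and Schneider [Ci, DT, Sc].

Brzeziński [B] shortened the second half and generalized it to corings. He deduces it from the structure theorem for Galois comodules [EG], and does not treat the first half.

The simplest complete proof I know in the literature therefore combines [NW1, Lemma 1.1 and Theorem 3.1], the argument of [B], and a proof of the descent equivalence, such as [Ca, Propositions 2.1, 2.2, 2.5 and 3.2]. The recent differential analogue in [TW] also follows the proof of [NW1, Theorem 2.6].

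### What is new

The theorem and the bijection are those of [NW1]. The contribution here is a proof that replaces both halves, including the descent theorem they rely on, by one criterion for arbitrary cochains:

> Every 1-cochain $\Phi$ determines an $R$-submodule $N_\Phi\subseteq M$. The multiplication map $N_\Phi\otimes_RS\to M$ is always injective, and it is surjective if and only if $\Phi$ is a cocycle.

Two things make the proof short. First, we evaluate cochains only on the generators $p\otimes1$ of $M$, where the antipode disappears from the formulas. Second, the criterion is an equivalence. It turns cocycles into twisted forms, turns twisted forms into cocycles, and shows that $\operatorname{Aut}_S(M)$ preserves cocycles.

Three ingredients have precedents. The map $F_\Phi$ below is the map $\tilde\kappa(\Phi)$ of [NW1]. For the free module of rank one, evaluation at the generator appears in [NW2, Proposition 1.7]. Commuting a kernel with a flat tensor product is Grothendieck's idea in faithfully flat descent; compare [Ca, Proposition 2.2]. No result of these papers is used in the proof.

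## 2. Definitions

We recall the definitions of [NW1, §1.1]. Let $M$ be an $(H,S)$-Hopf module, that is, an $S$-module with an $H$-coaction $\rho(m)=m_0\otimes m_1$ satisfying $\rho(ms)=\rho(m)\rho(s)$.

The algebra $S\otimes H^{\otimes q}$ acts factorwise on the right of $M\otimes H^{\otimes q}$. In particular, $S$ acts on the first factor. The *$q$-cochains* are the elements of
$$W^q=\operatorname{Hom}_S(M,M\otimes H^{\otimes q}).$$
A cochain $\varphi$ extends to an $S\otimes H^{\otimes q}$-linear endomorphism $\widehat\varphi$ of $M\otimes H^{\otimes q}$, given by $\widehat\varphi(m\otimes h)=\varphi(m)(1\otimes h)$. The product of cochains is
$$\varphi\odot\psi=\widehat\varphi\circ\psi .$$

For $f\in W^0$ and $\Phi\in W^1$, the faces are
$$
\begin{aligned}
d^0f(m)&=\rho(f(m_0))\,(1\otimes\sigma(m_1)),\\
d^1f(m)&=f(m)\otimes1,\\
d^0\Phi(m)&=(\rho\otimes\mathrm{id})(\Phi(m_0))\,(1\otimes\sigma(m_1)\otimes1),\\
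d^1\Phi(m)&=(\mathrm{id}\otimes\Delta)\Phi(m),\\
d^2\Phi(m)&=\Phi(m)\otimes1 .
\end{aligned}
$$
A cochain $\Phi\in W^1$ is a *cocycle* if
$$(\mathrm{id}\otimes\varepsilon)\Phi=\mathrm{id}_M
\qquad\text{and}\qquad
d^2\Phi\odot d^0\Phi=d^1\Phi. \tag{1}$$
The set $\mathrm H^1(H,M)$ consists of the orbits of cocycles under
$$\Phi\cdot f=d^1f^{-1}\odot\Phi\odot d^0f=(f^{-1}\otimes\mathrm{id})\circ\widehat\Phi\circ d^0f,
\qquad f\in\operatorname{Aut}_S(M).$$
Its base point is the class of $m\mapsto m\otimes1$. In the setting of the theorem, the proof will also show that this formula defines an action on cocycles.

## 3. Proof of the theorem

Let $M=P\otimes_RS$. For $p\in P$, we also write $p$ for $p\otimes1\in M$. These elements generate $M$ over $S$, and $\rho(ps)=ps_0\otimes s_1$.

### Step 1. Evaluate on generators

The antipode axiom gives $\rho(s_0)(1\otimes\sigma(s_1))=s\otimes1$. Substituting $m=ps$ in the definition of $d^0$ therefore gives
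$$d^0f(ps)=\rho(f(p))\,(s\otimes1),\qquad
d^0\Phi(ps)=(\rho\otimes\mathrm{id})(\Phi(p))\,(s\otimes1\otimes1). \tag{2}$$
So $d^0f$ and $d^0\Phi$ are $S$-linear, as the other faces plainly are. Hence the equations (1) can be tested on $P$.

Let $Y$ denote $M\otimes H$ with the diagonal $S$-action $y\cdot s=y\rho(s)$. The two $S$-actions on $M\otimes H$ agree on $R$, so restriction to $P$ gives bijections
$$W^1\;\cong\;\operatorname{Hom}_R(P,M\otimes H)\;\cong\;\operatorname{Hom}_S(M,Y).$$
Let $F_\Phi:M\to Y$ correspond to $\Phi\in W^1$. Explicitly, $F_\Phi=\widehat\Phi\circ\rho$, since this map is $S$-linear into $Y$ and agrees with $\Phi$ on $P$. Define an $R$-submodule of $M$ by
$$N_\Phi=\{m\in M:F_\Phi(m)=m\otimes1\}.$$

Since $\widehat{d^2\Phi}=\widehat\Phi\otimes\mathrm{id}$, the second formula in (2) gives
$$(d^2\Phi\odot d^0\Phi-d^1\Phi)(p)=(F_\Phi\otimes\mathrm{id}-\mathrm{id}\otimes\Delta)(\Phi(p)). \tag{3}$$
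The first formula in (2) gives $(\Phi\cdot f)(p)=(f^{-1}\otimes\mathrm{id})F_\Phi(f(p))$. Since an $S$-linear map $M\to Y$ is determined on $P$, it follows that
$$F_{\Phi\cdot f}=(f^{-1}\otimes\mathrm{id})\circ F_\Phi\circ f,
\qquad\text{and hence}\qquad N_{\Phi\cdot f}=f^{-1}(N_\Phi). \tag{4}$$

### Step 2. The criterion

**Proposition.** *For every $\Phi\in W^1$, the map*
$$\mu_\Phi:N_\Phi\otimes_RS\to M,\qquad n\otimes s\mapsto ns,$$
*is injective. It is surjective if and only if $\Phi$ is a cocycle.*

*Proof.* Write $F,N,\mu$ for $F_\Phi,N_\Phi,\mu_\Phi$. For any $S$-module $X$, the map
$$\gamma_X:X\otimes_RS\to X\otimes H,\qquad x\otimes s\mapsto x\cdot s_0\otimes s_1,$$
is bijective, because it is obtained by applying $X\otimes_S-$ to $\Gamma$.

The module $N$ is the kernel of the $R$-linear map $\partial:M\to Y$ given by $\partial m=F(m)-m\otimes1$. By flatness, $N\otimes_RS$ is the kernel of $\partial\otimes_R\mathrm{id}$ in $M\otimes_RS$. Now
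$$
\begin{aligned}
\gamma_Y(\partial m\otimes s)&=F(ms_0)\otimes s_1-ms_0\otimes s_1\otimes s_2\\
&=(F\otimes\mathrm{id}-\mathrm{id}\otimes\Delta)\,\gamma_M(m\otimes s).
\end{aligned} \tag{5}
$$
So $\gamma_M$ restricts to a bijection
$$\gamma:N\otimes_RS\longrightarrow E:=\ker(F\otimes\mathrm{id}-\mathrm{id}\otimes\Delta).$$
For $n\in N$ we have $F(ns)=ns_0\otimes s_1=\gamma(n\otimes s)$. Thus
$$F\circ\mu=\gamma,\qquad(\mathrm{id}\otimes\varepsilon)\circ\gamma=\mu .$$

The first equality shows that $\mu$ is injective. Since $F(p)=\Phi(p)$, the two together show, for $p\in P$ and $x\in N\otimes_RS$, that
$$\mu(x)=p\iff\gamma(x)=\Phi(p)\ \text{ and }\ (\mathrm{id}\otimes\varepsilon)\Phi(p)=p .$$
Hence $p$ lies in the image of $\mu$ if and only if $\Phi(p)\in E$ and $(\mathrm{id}\otimes\varepsilon)\Phi(p)=p$. By (3), these are exactly the cocycle equations (1) evaluated at $p$. The image of $\mu$ is an $S$-submodule and $P$ generates $M$, so the proposition follows. ∎

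### Step 3. The bijection

By (4), $\Phi\cdot f$ defines a right action on $W^1$. This action preserves the property that $N_\Phi$ generates $M$, so it preserves cocycles. It also preserves the isomorphism class of $N_\Phi$. The proposition therefore gives a well-defined map
$$\mathrm H^1(H,M)\to\operatorname{Twist}(S/R,P),\qquad[\Phi]\mapsto[(N_\Phi,\mu_\Phi)].$$

*It is injective.* Let $\Phi,\Psi$ be cocycles and $u:N_\Psi\to N_\Phi$ an $R$-isomorphism. Then $f=\mu_\Phi(u\otimes\mathrm{id})\mu_\Psi^{-1}$ is an $S$-automorphism of $M$ extending $u$. By (4), $N_{\Phi\cdot f}=N_\Psi$. The $S$-linear maps $F_{\Phi\cdot f}$ and $F_\Psi$ therefore agree on $N_\Psi$, which generates $M$. Hence $\Phi\cdot f=\Psi$.

*It is surjective.* Let $\theta:N\otimes_RS\to M$ be an $S$-isomorphism. The map
$$(\theta\otimes\mathrm{id})(\mathrm{id}_N\otimes\rho)\,\theta^{-1}:M\to Y$$
is $S$-linear, so it equals $F_\Phi$ for some $\Phi\in W^1$. The formula $j(n)=\theta(n\otimes1)$ defines an $R$-linear map $j:N\to N_\Phi$, and
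$$\mu_\Phi\circ(j\otimes_R\mathrm{id})=\theta .$$
Thus $\mu_\Phi$ is surjective. By the proposition, $\Phi$ is a cocycle and $\mu_\Phi$ is bijective. Then $j\otimes_R\mathrm{id}$ is bijective, and so is $j$, by faithful flatness.

*It is pointed.* For $(N,\theta)=(P,\mathrm{id})$, the preceding construction gives $F_\Phi=\rho$, that is, $\Phi(m)=m\otimes1$. It also gives $N_\Phi\cong P$.

This proves the theorem. ∎

## 4. Comparison with the earlier route

| Ingredient of the earlier proofs | In §3 |
|---|---|
| The faces are $S$-linear, are multiplicative, and satisfy the cosimplicial identities [NW1, Lemma 1.1] | Only $S$-linearity is needed, and it is read off from (2) |
| The map $\Phi\mapsto\Phi\odot\rho$ is inverted using the antipode, and the cocycle conditions and the action are translated [NW1, Theorem 3.1] | Restriction to $P$ |
| Transport of the comodule axioms, and the intermediate sets of descent classes and torsors [NW1, §2], [B] | Not needed, because the criterion works in both directions |
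| Hopf modules are identified with descent data, and the unit and counit of the descent adjunction are proved invertible [Ca, §§2–3] | Step 2, whose main calculation is (5) |

The antipode axiom is used once, in (2). The Galois condition is used only for the bijectivity of $\gamma_X$. Faithfulness is used once, to pass from $j\otimes_R\mathrm{id}$ to $j$.

## 5. The companion results

For completeness, we prove the other two results announced in the introduction of [NW1]. Neither is used above.

**Hilbert's Theorem 90** [NW1, Corollary 1.3]. *If $L/K$ is an $H$-Hopf–Galois extension of division algebras, then $\mathrm H^1(H,L^n)$ is a point.*

*Proof.* If $N\otimes_KL\cong L^n$, then $\dim_KN=n$. So $\operatorname{Twist}(L/K,K^n)$ is a point, and the theorem applies. ∎

**Comparison with group cohomology** [NW1, Theorem A]. *For a finite group $G$ and any $(k^G,S)$-Hopf module $M$, there is an isomorphism of pointed sets $\mathrm H^1(k^G,M)\cong\mathrm H^1(G,\operatorname{Aut}_S(M))$.*

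*Proof.* Let $(\delta_g)$ be the standard basis of idempotents of $k^G$. Write
$$\rho(m)=\sum_g g(m)\otimes\delta_g,\qquad\Phi(m)=\sum_g\alpha_g(m)\otimes\delta_g,$$
and put ${}^gf=gfg^{-1}$. Cochains become functions from powers of $G$ to $\operatorname{End}_S(M)$, and $\odot$ becomes pointwise composition. The definitions in §2 read
$$(d^0f)_g={}^gf,\quad(d^1f)_g=f,\quad(d^0\Phi)_{g,h}={}^g\alpha_h,\quad(d^1\Phi)_{g,h}=\alpha_{gh},\quad(d^2\Phi)_{g,h}=\alpha_g .$$
So (1) says that $\alpha_e=\mathrm{id}$ and $\alpha_{gh}=\alpha_g\,{}^g\alpha_h$. Applied to the pairs $(g,g^{-1})$ and $(g^{-1},g)$, these equations show that $\alpha_g$ is invertible, with inverse ${}^g\alpha_{g^{-1}}$. Thus the Hopf cocycles are exactly the group cocycles with values in $\operatorname{Aut}_S(M)$. The action is the usual one, $\alpha_g\mapsto f^{-1}\alpha_g\,{}^gf$, and the base points agree. ∎
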